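\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\mathrm{tr}}

\title{Isometries and matter collineations of plane symmetric,
cylindrically symmetric, spherically symmetric and general spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly which numbers of isometries and matter
collineations occur together when the energy-momentum tensor is
non-degenerate, both for the three static symmetry classes and for
arbitrary spacetimes. The same problem is solved for Ricci
collineations, and the two answers differ. Two degenerate cases left
open by Khan, Qadir, Saifullah and Ziad are also settled.
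\end{abstract}

\section{Introduction}

Spacetimes with plane, cylindrical and spherical symmetry have been
classified by their matter collineations (MCs) \cite{Sh} and by their
Ricci collineations (RCs) \cite{RC}. A vector field $\xi$ is a
collineation of a symmetric tensor $S$ if $\Lie_\xi S=0$, that is,
\begin{equation}
S_{ab,c}\,\xi^c+S_{cb}\,\xi^c_{,a}+S_{ac}\,\xi^c_{,b}=0 . \label{col}
\end{equation}
It is a Killing vector (KV) for the metric $g$, an RC for the Ricci
tensor $\Ric$, and an MC for the energy-momentum tensor $T$. We use
signature $(-+++)$ and write the Einstein field equations (EFEs) as
\begin{equation}
R_{ab}-\tfrac12Rg_{ab}=T_{ab}. \label{efe}
\end{equation}
Every KV is an MC and an RC. The other collineations are called proper.

In Ref.~\cite{Sh} every MC outside the minimal isometry algebra was
counted as proper. Qadir and Saifullah \cite{QS} pointed out that the
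isometry algebra need not be minimal, and that it may account for all
the MCs. Their remark raises the question of which combinations
actually occur. Lists of solutions of Eq.~(\ref{col}) do not answer it,
because they give constraints on $T$ without deciding which metrics
satisfy them.

Examples comparing KVs, MCs and RCs are given in
Refs.~\cite{Sa,Add,KQSZ}. A non-degenerate $T$ or $\Ric$ can be regarded
as a metric, so it has at most ten collineations \cite{HRV}. This has
been used for Robertson--Walker spacetimes, which then have six, seven
or ten RCs \cite{CB}, and for locally rotationally symmetric spacetimes
\cite{TA}. Collineations of G\"odel-type \cite{CS} and Siklos
\cite{CKZ} metrics have also been studied. Each of these classifications
concerns a particular family. Here we answer the question for all
spacetimes.

From now on $S$ is $T$ or $\Ric$. Let $\mathfrak k$ be the algebra of
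KVs and $\mathfrak m$ that of collineations of $S$, with dimensions $k$
and $m$. Metrics are smooth and everything is local. Thus the algebras
consist of germs, and the periodicity of angles is ignored. For
non-degenerate $S$ both dimensions are locally constant on an open dense
set. A pair $(k,m)$ \emph{occurs} if some spacetime has these values on
a non-empty open set, which we may shrink freely. The cylindrically and
spherically symmetric static metrics are
\begin{equation}
dx^2-a_1^2dt^2+a_2^2dy^2+a_3^2dz^2,\qquad
dx^2-a_1^2dt^2+a_2^2d\Omega^2,\qquad a_i=a_i(x), \label{static}
\end{equation}
and plane symmetry is the case $a_2=a_3$ of the first.

\begin{theorem}
For non-degenerate $T$, the pairs $(k,m)$ of numbers of KVs and MCs that
occur are exactly those in the following table, whose entries are the
values of $m$.
\begin{center}\upshape
\begin{tabular}{|c|c|c|c|c|}\hline
$k$ & all spacetimes & cylindrical & plane & spherical\\ \hline
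$0,1,2$ & $k,\dots,8,10$ & -- & -- & --\\
$3$ & $3,\dots,8,10$ & $3,4,5,6,7,10$ & -- & --\\
$4$ & $4,\dots,8,10$ & $4,5,6,7,10$ & $4,5,6,7,10$ & $4,6,7,10$\\
$5$ & $5,10$ & $5$ & $5$ & --\\
$6$ & $6,7,10$ & $6,10$ & $6,10$ & $6$\\
$7$ & $7$ & $7$ & $7$ & $7$\\
$10$ & $10$ & $10$ & $10$ & $10$\\ \hline
\end{tabular}
\end{center}
For non-degenerate $\Ric$, the pairs of numbers of KVs and RCs that
occur are exactly those left after deleting $(5,10)$ and $(7,7)$.
\end{theorem}

The observation of Ref.~\cite{QS} corresponds to the entries $m=k$. For
non-degenerate tensors the table rules out the five MCs listed for
spherical symmetry in Ref.~\cite{SA}. It also rules out the six KVs with
seven RCs reported for cylindrical symmetry in Ref.~\cite{Add}.

Section 2 collects some facts about KVs. Sections 3 and 4 establish the
column for all spacetimes, and Section 5 the other three. Section 6
supplies the two degenerate examples sought in Ref.~\cite{KQSZ}.

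\section{Killing vectors in arbitrary signature}

A non-degenerate $S$ may have any signature. We therefore give short
proofs of some facts that are standard for Lorentzian metrics
\cite{Hall,ES}.

\begin{lemma}\label{gap}
A four-dimensional metric never has exactly nine KVs. It does not have
exactly eight if it is Lorentzian up to sign, or if each point is fixed
by an orientation-reversing isometry. A Lorentzian Einstein metric with
at least seven KVs has ten.
\end{lemma}

\begin{proof}
Complexify the isotropy algebra inside
$so(4,\mathbb C)=sl_2\oplus sl_2$. The two halves of the Weyl tensor are
binary quartics for the two factors. The trace-free Ricci tensor lies in
the tensor product of the two adjoint representations. A two-dimensional
subalgebra $\mathfrak b\subset sl_2$ annihilates no non-zero binary
quartic or quadratic.

A subalgebra of dimension at least four contains a factor or is
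$\mathfrak b\oplus\mathfrak b$. So with eight or more KVs the trace-free
Ricci tensor and one half of the Weyl tensor vanish. The other half
vanishes too if the isotropy has dimension at least five, or if complex
conjugation or a reflection exchanges the halves. The curvature is then
constant. For the last statement, the stabilizer of a non-zero
Lorentzian Weyl tensor has real dimension at most two.
\end{proof}

\begin{lemma}\label{models}
Let $\epsilon_i=\pm1$. In any signature:

(i) If $h$ is a three-dimensional metric of constant curvature $\kappa$,
then $\epsilon_0dx^2+a(x)^2h$ has ten KVs if it is Einstein, seven if
$a$ is constant and $\kappa\ne0$, and six otherwise.

(ii) A product of two surfaces of constant curvature, not both flat, has
six KVs.

(iii) If $\gamma$ is a flat two-dimensional metric and $bu(b-u)\neq0$,
then $\epsilon_0dx^2+\epsilon_1e^{2bx}dt^2+e^{2ux}\gamma$ has five KVs.
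\end{lemma}

\begin{proof}
(i) The sectional curvatures $K_1=-\epsilon_0a''/a$ and
$K_2=(\kappa-\epsilon_0a'^2)/a^2$ satisfy $K_2'=2(K_1-K_2)a'/a$. If
$K_1=K_2$ the curvature is constant. Otherwise $\partial_x$ is a simple
Ricci eigenvector and the isotropy is three-dimensional. A seventh KV
then means homogeneity, so $K_2'=0$ and $a'=0$.

(ii) The only decomposable forms in the image of the curvature operator
are the multiples of the area forms of the non-flat factors. Hence the
isotropy preserves the splitting.

(iii) The Ricci eigenvalues are $-\epsilon_0$ times $b^2+2u^2$,
$b(b+2u)$ and $u(b+2u)$, and the first is simple. The isotropy therefore
preserves $\partial_x$ and $\nabla\partial_x=\mathrm{diag}(0,b,u,u)$, so
it is one-dimensional. The metric is homogeneous, since a shift of $x$
is compensated by rescaling the other coordinates.
\end{proof}

\begin{lemma}\label{null}
Suppose a spacetime has a null field $\ell$ with
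$\nabla_a\ell_b=\alpha\ell_a\ell_b$ and $d\alpha\wedge\ell=0$. Then
$\Ric$ and $T$ are degenerate.
\end{lemma}

\begin{proof}
The form $\alpha\ell$ is closed, so a multiple of $\ell$ is parallel.
Thus $R_{abcd}\ell^d=0$ and $R_{ab}\ell^b=0$. For a unit vector
$y\perp\ell$, $T(y,y)$ is a multiple of the double trace of the
curvature over $y^\perp$. In a null basis of $y^\perp$ containing $\ell$,
every term of this trace involves $\ell$. So $T$ vanishes on the
three-dimensional space $\ell^\perp$.
\end{proof}

\section{Spacetimes with at most four isometries}

We prescribe $S$ and solve for $g$. The use of the Bianchi identity as
an evolution equation for this purpose is due to DeTurck \cite{DT}. We
need in addition to control the exact isometry algebra of the solution.

\begin{proposition}
Let $S=dx^2+S_{ij}(x,y)dy^idy^j$ be analytic and non-degenerate near a
point $p$ of $\Sigma=\{x=0\}$. Let $\mathfrak h$ be an algebra of KVs of
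$S$ tangent to $\Sigma$, of one of the following kinds:

(a) $\dim\mathfrak h=j\le3$, with $j$-dimensional orbits;

(b) $\dim\mathfrak h=4$, transitive on $\Sigma$, with a rotation as
isotropy;

(c) $\dim\mathfrak h=6$.

\noindent
Then near $p$ there is an analytic spacetime with
$\mathfrak k=\mathfrak h$ and $T=S$. There is also one with
$\mathfrak k=\mathfrak h$ and $\Ric=S$.
\end{proposition}

\begin{proof}
Write
\[
g=\epsilon N^2dx^2+h_{ij}(dy^i+\beta^idx)(dy^j+\beta^jdx),
\]
with $h$ Lorentzian if $\epsilon=1$ and Riemannian if $\epsilon=-1$. Let
$n$ be the unit normal of the level sets of $x$. Put $\Theta=S$ in the
matter case and $\Theta=S-\frac12(\tr_gS)g$ in the Ricci case. We must
make $E=\Ric-\frac12Rg-\Theta$ vanish. Consider the second-order system
\begin{equation}
E_{ij}-\tfrac12(\tr_gE)h_{ij}=0,\qquad
\partial_x(\nabla^a\Theta_{ab})=0 . \label{CK}
\end{equation}
The only second $x$-derivative in the first equation is
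$-\epsilon\,\partial_x^2h_{ij}/2N^2$. Where $\beta=0$, the terms of
$\nabla^a\Theta_{ab}$ containing $\partial_xN$ or $\partial_x\beta$ are
\[
-\nu\epsilon N^{-3}\partial_xN\quad(b=x),\qquad
-\epsilon N^{-2}S_{ij}\,\partial_x\beta^i\quad(b=j),
\]
with $\nu=2$ in the matter case and $\nu=1$ in the Ricci case. Hence for
small $\beta$, Eqs.~(\ref{CK}) can be solved for
$\partial_x^2(h,N,\beta)$, and the Cauchy--Kovalevskaya theorem applies.

On $\Sigma$ take an analytic $\mathfrak h$-invariant metric $h$, with
scalar curvature $R_h$. For a constant $c$ impose
\begin{equation}
\beta=0,\quad \partial_xh=2cNh,\quad
\Theta(n,n)=3c^2-\tfrac12\epsilon R_h,\quad \nabla^a\Theta_{ab}=0 .
\label{data}
\end{equation}
The third condition reads $N^{-2}=6c^2/\nu+f(y)$ with $f$ independent of
$c$, so it determines $N>0$ for large $c$. The fourth determines
$\partial_xN$ and $\partial_x\beta$.

The solution has $\nabla^aE_{ab}=0$ and
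$E_{ij}=-\epsilon E(n,n)h_{ij}$. Thus the four functions $E(n,n)$,
$E(n,\partial_i)$ obey a homogeneous linear first-order system which can
be solved for their $x$-derivatives. They vanish on $\Sigma$ by
Eqs.~(\ref{data}) and the Gauss--Codazzi equations. Hence $E=0$. By
uniqueness, $g$ is invariant under every map that preserves $S$, $x$ and
the initial $h$. In particular $\mathfrak h\subset\mathfrak k$.

It remains to exclude further KVs. Each KV preserves the operator
$g^{-1}S$. On $\Sigma$ its eigenvalues are $\lambda_0=\epsilon N^{-2}$,
which is simple for large $c$, and the eigenvalues
$\lambda_1,\lambda_2,\lambda_3$ of $h^{-1}S|_\Sigma$. The derivative of
the latter block along $n$ is
$N^{-1}h^{-1}\partial_xS-2c\,h^{-1}S=O(c)$. The normal component of
$\nabla^a\Theta_{ab}=0$ on $\Sigma$ is
\[
n(\tau)=-c\,(3\lambda_0-\lambda_1-\lambda_2-\lambda_3),
\]
where $\tau=\lambda_0$ in the matter case and
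$\tau=\frac12(\lambda_0-\lambda_1-\lambda_2-\lambda_3)$ in the Ricci
case. So $n(\lambda_0)/c^3$ has a non-zero limit as $c\to\infty$. The
tangential derivatives of all the eigenvalues are independent of $c$.

In case (a), take $h$ diagonal in an $\mathfrak h$-invariant
$S$-orthonormal frame of $\Sigma$. Choose its coefficients so that
$\lambda_1,\lambda_2,\lambda_3$ are distinct and
$\lambda_1,\dots,\lambda_{3-j}$ are independent functions on $\Sigma$.
By the estimates above,
$d\lambda_0\wedge\dots\wedge d\lambda_{3-j}\ne0$ at $p$ for large $c$.
So the orbits of $\mathfrak k$ have dimension at most $j$. Its isotropy
is trivial because the eigenvalues are distinct, and hence $k=j$.

In case (b) take $\lambda_1\ne\lambda_2=\lambda_3$, and in case (c) take
$h=\pm S|_\Sigma$. The isotropy has dimension at most one and three,
respectively. The orbits have dimension at most three, since
$d\lambda_0\neq0$. All these bounds hold on a neighbourhood of $p$.
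\end{proof}

In cases (a) and (b) either sign of $\epsilon$ is available. Starting
with a flat $S$ and $\epsilon=1$, we get metrics $g_j$ with exactly $j$
KVs for $j=0,1,2,3,4,6$. Their algebras are $j$ translations for
$j\le3$, three translations and a rotation for $j=4$, and the
three-dimensional Poincar\'e algebra for $j=6$. Each $g_j$, written in
Gaussian coordinates, can in turn be used as $S$. We also use
\begin{gather}
dx^2+e^{2bx}dt^2+e^{2ux}(dy^2+dz^2), \label{exp}\\
dx^2+e^{4x}(2dt+y\,dz-z\,dy)^2+e^{2x}(dy^2+dz^2). \label{CH}
\end{gather}
For $(b,u)=(2,1),(1,0),(0,1),(0,0)$ the metric (\ref{exp}) has five,
six, seven and ten KVs, by Lemma~\ref{models}. The metric (\ref{CH}) is
the complex hyperbolic plane, whose isometry algebra $su(2,1)$ has
dimension eight.

On $\Sigma$ the translations of (\ref{exp}) and the Heisenberg algebra
of (\ref{CH}) act simply transitively. They have subalgebras of
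dimensions $0$, $1$ and $2$, and adding the rotation of $(y,z)$ gives an
algebra of kind (b). Therefore every pair with $k\le4$, $k\le m\le10$
and $m\ne9$ occurs, for both tensors. By Lemma~\ref{gap} no other pair
with $k\le4$ does. With $\epsilon=-1$ the energy density grows like
$c^2$ while the principal pressures on $\Sigma$ stay fixed. So for MCs
these forty pairs occur even under the dominant energy condition.

Case (c) gives $(6,6)$, $(6,7)$ and $(6,10)$, on taking for $S$ the
metric $g_6$, the product $\mathbb R\times S^3$ and the Minkowski metric.

\section{Spacetimes with at least five isometries}

Let $k\ge5$ and let $S$ be non-degenerate. If $g$ is Einstein, $S$ is a
constant multiple of $g$, so $m=k\in\{5,6,10\}$ by Lemma~\ref{gap}.
Assume therefore that the trace-free Ricci tensor vanishes nowhere.

The isotropy $\mathfrak i$ of $\mathfrak k$ is non-zero. By the list of
subalgebras of the Lorentz algebra \cite{Hall}, one of the following
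five cases holds on an open set. ``Invariant'' will mean
$\mathfrak k$-invariant. The value of an invariant tensor is fixed by
$\mathfrak i$. If $\mathfrak k$ is transitive, every tensor fixed by
$\mathfrak i$ extends to an invariant field.

\subsection*{Case 1: $so(3)$, $so(1,2)$, or a two-dimensional subalgebra
of $so(1,2)$}

Here $\mathfrak i$ fixes a unit vector $n$, no independent vector and no
non-zero two-form. The fixed symmetric tensors are spanned by $g$ and
$n\otimes n$. So $\Ric$ determines an invariant field $n$, with
$\nabla n=\theta\,(g-\epsilon_0n\otimes n)$ and $d\theta\wedge n=0$,
where $\epsilon_0=g(n,n)$. Hence $g=\epsilon_0dx^2+a(x)^2h$. The
isotropy makes $h$ Einstein, and so of constant curvature.

The tensor $S$ has the same form, with the same $h$ up to sign. By
Lemma~\ref{models}(i), $k\in\{6,7\}$ and $m\in\{6,7,10\}$. If $k=7$ then
$a$ is constant. In that case $\Ric$ is degenerate, while $T$ is a
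product of the same kind and $m=7$.

\subsection*{Case 2: a commuting boost and rotation, or a screw motion}

Now $\Ric$ has two eigenplanes, and $\mathfrak i$ fixes no non-zero
tensor of odd rank. So the projections on these planes are parallel, and
$g$ is a product of two surfaces whose curvatures have zero gradient.
The same holds for $S$, and $(k,m)=(6,6)$ by Lemma~\ref{models}(ii).

\subsection*{Case 3: an algebra containing two commuting null rotations}

We have $\Ric=\lambda g\pm\ell\otimes\ell$ with $\ell$ an invariant null
field. As $\mathfrak i$ fixes $\ell$, it consists of the two null
rotations and possibly a spatial rotation. The fixed tensors of rank two
are combinations of $g$, $\ell\otimes\ell$ and forms $\ell\wedge y$ with
$y\perp\ell$. Since $\ell^b\nabla_a\ell_b=0$,
\begin{equation}
\nabla_{(a}\ell_{b)}=\alpha\,\ell_a\ell_b,\qquad d\alpha\wedge\ell=0 .
\label{case3}
\end{equation}
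By Lemma~\ref{null}, $d\ell\ne0$. This excludes the spatial rotation,
which fixes none of the forms $\ell\wedge y$. It also forces
transitivity. Indeed, a non-constant invariant function $u$ would give
$\ell=f\,du$ with $f$ invariant, so that $df\wedge du=0$ and $d\ell=0$.

Thus $k=6$. The tensor $S$ is a combination of $g$ and
$\ell\otimes\ell$, so it is Lorentzian up to sign. By Lemma~\ref{gap},
$m\in\{6,7,10\}$.

\subsection*{Case 4: one boost or one rotation}

Here $k=5$ and $\mathfrak k$ is transitive. We show that $m=5$. Let $D$
be the plane of vectors fixed by $\mathfrak i$, and write
$g=g_D+g_\perp$. The invariant two-forms are spanned by the area forms
$F$ of $g_D$ and $A$ of $g_\perp$. We have $dA=2\varphi\wedge A$ for an
invariant one-form $\varphi$. For an invariant vector field $W$, the
invariant tensor $\Lie_Wg_\perp$ vanishes on $D$, so it is a multiple of
$g_\perp$. Comparison with $\Lie_WA$ gives
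\begin{equation}
\Lie_Wg_\perp=2\varphi(W)g_\perp . \label{scale}
\end{equation}

From $d^2A=0$ we get $d\varphi=CA$ with $C$ constant, and then
$d^2\varphi=0$ gives $d\varphi=0$. A non-zero closed invariant one-form
exists even if $\varphi=0$. Otherwise there would be a basis of
invariant one-forms with $d\omega^1=F$ and $d\omega^2=A$. But then the
exact form $F$ would be a constant multiple of $\omega^1\wedge\omega^2$,
whose differential is $-\omega^1\wedge A\ne0$. So there is an invariant
form $dx\neq0$ with $\varphi=u\,dx$, $u$ constant.

Suppose $dx$ is null. Equation~(\ref{scale}), applied to its dual
vector, shows that $\nabla dx$ is a symmetric form on $D$. It
annihilates that vector, so it is a constant multiple of $dx\otimes dx$.
Lemma~\ref{null} excludes this.

Hence $g_D=\epsilon_0dx^2+\epsilon_1\omega^2$, where $\omega$ is
invariant and $d\omega=b\,dx\wedge\omega+qA$. Transport along
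$\partial_x$ gives
\begin{equation}
g=\epsilon_0dx^2+\epsilon_1e^{2bx}\sigma^2+e^{2ux}\gamma . \label{lrs}
\end{equation}
By Eq.~(\ref{scale}), $\gamma$ is a metric on a surface, and $d\sigma$
is $q$ times its area form. If $\kappa$ is its curvature, the functions
$\kappa e^{-2ux}$ and $qe^{(b-2u)x}$ are invariant. Thus $\kappa$ is
constant and $\kappa u=q(b-2u)=0$. The tensor $S$ is obtained by
multiplying the three terms of Eq.~(\ref{lrs}) by its constant
eigenvalues $s_0,s_1,s_2$.

If $q=0$, then $k=5$ requires $bu(b-u)\ne0$, and
Lemma~\ref{models}(iii) applied to $S$ gives $m=5$.

If $q\ne0$, then $b=2u$. Put $U=\epsilon_0u^2$ and
$w=\frac12\epsilon_1q^2\,\mathrm{sgn}\det\gamma$. In any signature the
Ricci eigenvalues of (\ref{lrs}) are
\begin{equation}
\rho_0=-6U,\qquad \rho_1=w-8U,\qquad \rho_2=\kappa-w-4U . \label{rho}
\end{equation}
If $\rho_1$ is simple, the full isotropy fixes $\omega$. It then also
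fixes $\partial_x$, which spans the kernel of $d\omega$ restricted to
$\ker\omega$. So a metric of this form has exactly five KVs unless
\begin{equation}
U=0,\ \ 2w=\kappa,\qquad\text{or}\qquad U\ne0,\ \ w=2U . \label{exc}
\end{equation}
We apply this to $S$, for which $(U,w,\kappa)$ is replaced by
$(U/s_0,\,ws_1/s_2^2,\,\kappa/s_2)$.

For $U=0$ the Ricci tensor is degenerate, and $T$ has
$s_1=\frac12(3w-2\kappa)$, $s_2=-\frac12w$. The exceptional condition
$2ws_1=\kappa s_2$ reduces to $2w=\kappa$. But then $g$ is the product
of a line and a space of constant curvature, contrary to $k=5$.

For $U\neq0$ put $r=w/U$, which is negative because $g$ is Lorentzian.
The triple $(s_0,s_1,s_2)$ is $\frac12U(10+r,\,6+3r,\,14-r)$ for $T$ and
$U(-6,\,r-8,\,-r-4)$ for $\Ric$. The exceptional condition
$rs_0s_1=2s_2^2$ becomes, respectively,
\[
(r-2)(3r^2+40r+196)=0,\qquad (r-2)^2=0 .
\]
Neither equation has a negative root. Therefore $m=5$.

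\subsection*{Case 5: one null rotation}

Again $k=5$ and $\mathfrak k$ is transitive. Choose a frame with
$g_{ab}=2\ell_{(a}n_{b)}+\theta_a\theta_b+z_az_b$ in which
$\mathfrak i$ is generated by
$\Omega_{ab}=\ell_a\theta_b-\theta_a\ell_b$. The invariant vector fields
are spanned by $\ell$ and $z$. The invariant tensors of rank two are
spanned by $g$, $\Omega$ and the four products of $\ell$ and $z$. Since
the scalar products of $\ell$ and $z$ are constant,
\begin{equation}
\begin{aligned}
\nabla_a\ell_b&=\alpha\,\ell_a\ell_b-H\ell_az_b+c\,z_a\ell_b+a\,\Omega_{ab},\\
\nabla_az_b&=H(g_{ab}-z_az_b)+\delta\,\ell_a\ell_b+e\,z_a\ell_b+q\,\Omega_{ab},
\end{aligned}\label{nab}
\end{equation}
with constant coefficients. It follows that $\nabla^b\ell_b=0$,
$\nabla^bz_b=3H$ and
\begin{gather*}
\nabla^b(\ell_a\ell_b)=0,\qquad \nabla^b(\ell_az_b)=(c+3H)\ell_a,\qquad
\nabla^b(z_a\ell_b)=H\ell_a,\\
\nabla^b(z_az_b)=e\ell_a+3Hz_a,\qquad \nabla^b\Omega_{ab}=-2a\ell_a .
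\end{gather*}
For the last formula, note that the left side is invariant and
orthogonal to $z$, and that its product with $n$ is
$g(n,\nabla_\theta\ell)-g(\theta,\nabla_n\ell)-g(\theta,\nabla_zz)=-2a$.

The Ricci identity
$R_{ab}W^b=\nabla^b\nabla_aW_b-\nabla_a\nabla^bW_b$ now gives
\[
R_{ab}\ell^b=-(3H^2+2a^2)\ell_a,\qquad R_{ab}z^b=-3H^2z_a-2aq\,\ell_a .
\]
If $a\ne0$, replace $z$ by $z-(q/a)\ell$, which changes neither $a$ nor
$H$. Then, for a constant $\mu$,
\begin{equation}
\begin{aligned}
\Ric&=-(3H^2+2a^2)g+2a^2z\otimes z+\mu\,\ell\otimes\ell,\\
T&=(3H^2+a^2)g+2a^2z\otimes z+\mu\,\ell\otimes\ell .
\end{aligned}\label{RT}
\end{equation}
The equation $\nabla^bT_{ab}=0$ gives $aH=0$. These formulae hold for
every invariant Lorentzian metric, each with its own constants. The
condition $a\ne0$ means $d\ell\wedge z\ne0$, so it is the same for all
of them.

\medskip\noindent\emph{Case 5a: $a=0$.}
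Here $H\ne0$ and $S=\pm3H^2\bar g$, where $g=\bar g+CP$,
$P=\ell\otimes\ell$ and $C\ne0$ is constant. The metric $\bar g$ is
invariant and Lorentzian. It has the same $H$ as $g$, because it has the
same $z$ and the same volume form. Its trace-free Ricci tensor is a
constant multiple of $P$. Its Weyl tensor, being fixed by a null
rotation, is of type N or zero. Its Bel--Robinson tensor is therefore a
constant multiple of $P\otimes P$.

If either multiple is non-zero, $\mathfrak m$ preserves $P$ and hence
$g$, so $m=5$. Otherwise $\bar g$ has constant curvature $-H^2$ and
$m=10$.

The second alternative is impossible for $S=\Ric$. For a null geodesic
field $\ell$, the Kerr--Schild formula \cite{GLPP} is
\[
R^a{}_b=\bar R^a{}_b-CP^a{}_c\bar R^c{}_b+\tfrac12C\left(
\bar\nabla_c\bar\nabla_bP^{ac}+\bar\nabla^c\bar\nabla^aP_{bc}
-\bar\nabla^c\bar\nabla_cP^a{}_b\right).
\]
As $P$ is trace-free and divergence-free, commuting derivatives shows
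that each of the first two terms in the bracket is $-4H^2P^a{}_b$.
Equations~(\ref{nab}) for $\bar g$ give
$\bar\nabla^c\bar\nabla_cP=2(2c^2+3cH-H^2)P$. Hence
\begin{equation}
\Ric=-3H^2\bar g-C\,(2c^2+3cH+3H^2)P . \label{KS}
\end{equation}
The quadratic form is positive definite, so $\Ric\neq-3H^2\bar g$, a
contradiction.

\medskip\noindent\emph{Case 5b: $a\ne0$.}
Now $H=0$ and $\Ric$ is degenerate, so $S=T$, which is Lorentzian by
Eqs.~(\ref{RT}). Applied to the metric $T$, those equations show that
its Ricci tensor has a simple spacelike eigenvector with eigenvalue
zero, the other eigenvalue being negative.

Suppose $m>5$. The isotropy of $\mathfrak m$ is then a subalgebra of
$so(1,2)$ of dimension at least two. By the argument of Case 1 and
Lemma~\ref{models}(i), the homogeneous metric $T$ is the product of a
line, with coordinate $x$, and $AdS_3$.

The elements of $\mathfrak k$ tangent to $AdS_3$ form a four-dimensional
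ideal $\mathfrak k'$. It is a subalgebra of
$so(2,2)=sl_2\oplus sl_2$, transitive on $AdS_3$, with a null rotation
as isotropy. It is not $\mathfrak b\oplus\mathfrak b$, whose isotropy on
an open orbit is a boost. So $\mathfrak k'=sl_2\oplus\mathbb RY$. The
isotropy acts as $\mathrm{ad}\,Y$, so $Y$ is nilpotent.

In Poincar\'e coordinates we may thus take $Y=\partial_v$. Invariance
under $\mathfrak k'$ gives $\ell=f(x)\partial_v$. Since $\mathfrak k$
normalizes the centre $\mathbb RY$ of $\mathfrak k'$, the function $f$
is an exponential. Now $g$ is a constant combination of $T$, $dx^2$,
$\ell\,dx$ and $\ell^2$. A shift of $v$ by a function of $x$ removes the
third term. So $g$ is homothetic to
\[
g_{B,s}=dx^2+y^{-2}(dy^2+2\,du\,dv)+Be^{2sx}y^{-4}du^2
\]
for some constants $B$ and $s$. The Ricci tensor of this metric is
\begin{equation}
-2(g_{B,s}-dx^2)-(4+2s^2)Be^{2sx}y^{-4}du^2 . \label{gB}
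\end{equation}
After rescaling $x$ we find $T=g_{B',s/\sqrt3}$ with $B'=-(3+2s^2)B$.
The Ricci tensor of the product $T$ is diagonalizable, so
Eq.~(\ref{gB}) forces $B'=0$. Then $B=0$ and $k=7$, a contradiction.
Hence $m=5$.

\subsection*{Examples}

We have excluded all pairs missing from the column for all spacetimes,
and also $(5,10)$ and $(7,7)$ for RCs. The pairs with $k=6$ were
obtained in Section 3.

Reverse the sign of $dt^2$ in (\ref{exp}). For $(b,u)=(2,1)$ the
eigenvalues of $\Ric$ are $-6,-8,-4,-4$ and those of $T$ are $5,3,7,7$.
This gives $(5,5)$ for both tensors. The choice $(1,1)$ gives $(10,10)$
for both, and $(0,1)$ gives $(7,7)$ for $T$.

For $(5,10)$ take the Siklos metric \cite{Si}
\begin{equation}
g=x^{-2}(dx^2+dy^2+2\,du\,dv+x^pdu^2),\qquad p=\tfrac12(3\pm\sqrt{33}).
\label{sik}
\end{equation}
It belongs to the family studied in Ref.~\cite{CKZ}, and we claim no
priority for it. Since $p(p-3)=6$,
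\[
T=3g-\tfrac12p(p-3)x^{p-2}du^2=3x^{-2}(dx^2+dy^2+2\,du\,dv),
\]
which has constant curvature. So $m=10$. The metric has the KVs
$\partial_u$, $\partial_v$, $\partial_y$, $y\partial_v-u\partial_y$ and
$x\partial_x+y\partial_y+(1-\frac p2)u\partial_u+(1+\frac p2)v\partial_v$.
Its Ricci tensor is not diagonalizable, so $k>5$ could arise only in
Case 3. There $\ell$ would be a constant multiple of
$x^{1+p/2}\partial_v$, which violates Eq.~(\ref{case3}) because
$\partial_v$ is a KV and $p\ne-2$. Thus $k=5$.

\section{Plane, cylindrically and spherically symmetric static spacetimes}

For the metrics (\ref{static}), both $g$ and $S$ admit a reflection
through each point. Hence $m\ne8$ by Lemma~\ref{gap}. The Ricci tensor
is diagonalizable, so Cases 3 and 5a do not arise, and $(5,10)$ is
excluded.

Proper collineations with $k=6$ can now come only from Case 1. There the
orbits of $\mathfrak k$ are three-dimensional and of constant curvature.
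They must be the hypersurfaces $x=\mathrm{const}$ of
Eq.~(\ref{static}). With cylindrical or plane symmetry these are flat,
so $m\neq7$ by Lemma~\ref{models}(i). With spherical symmetry they are
products $\mathbb R\times S^2$, which do not have constant curvature.
There $k=6$ implies $m=6$.

A metric of the spherical form, in any signature, cannot have exactly
five KVs. If it is not homogeneous, its KVs restrict injectively to
$\mathbb R\times S^2$, so there are four. If it is homogeneous with five
KVs, the isotropy is the rotation of the spheres. Their tangent planes,
and hence their curvature, are then invariant. So $a_2$ is constant, and
the metric is a product of surfaces of constant curvature, with at least
six KVs. Thus $k\ne5$ and $m\ne5$.

For existence, apply the Proposition with $\epsilon=1$ and a diagonal
$h$ for which $\partial_t$ is timelike. The solution inherits the
reflections of the data, so it has the form (\ref{static}).

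Taking for $S$ the metrics $g_3$, $g_4$ and (\ref{exp}) gives all the
cylindrical and plane pairs with $k=3,4$. Taking $g_6$ and the Minkowski
metric gives $(6,6)$ and $(6,10)$ with plane symmetry. The examples of
$(5,5)$, $(7,7)$ and $(10,10)$ in Section 4 are plane symmetric.

For spherical symmetry take $\mathfrak h=\mathbb R\oplus so(3)$ and
$S=dx^2+dt^2+B^2d\Omega^2$, with $B=1$, $\cos x$ and $1+x$. This gives
$(4,6)$, $(4,7)$ and $(4,10)$. Using one of the resulting metrics as $S$
gives $(4,4)$. The Bertotti--Robinson and de Sitter metrics give $(6,6)$
and $(10,10)$, and the Einstein static universe gives $(7,7)$ for $T$.
This completes the proof of the Theorem.

\section{Two degenerate cases}

Each of $T$ and $\Ric$ may be non-degenerate, degenerate with a
finite-dimensional collineation algebra, or degenerate with an
infinite-dimensional one. Ref.~\cite{KQSZ} gives cylindrically symmetric
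static examples for seven of the nine combinations. It leaves open its
Cases 3.5 and 3.6. In both, $T$ is degenerate with finite-dimensional
algebra and $\Ric$ is degenerate. The RC algebra is finite-dimensional
in the first and infinite-dimensional in the second. Both cases occur.

Write $(y^1,y^2,y^3)=(t,y,z)$. Let $S=\sum S_i(x)(dy^i)^2$, where the
$S_i$ are analytic and non-zero and no ratio $S_i/S_j$, $i\neq j$, is
constant. Equation~(\ref{col}) reads, without summation and for $i\ne j$,
\[
\partial_x\xi^i=0,\qquad S_i\partial_j\xi^i+S_j\partial_i\xi^j=0,\qquad
S_i'\xi^x+2S_i\partial_i\xi^i=0 .
\]
The first two equations give $\xi^i=\xi^i(y^i)$. At least two of the
$S_i$ are non-constant. So the third shows that $\xi^x$ is a function of
$x$, fixed up to a constant factor, and it then determines each $\xi^i$
up to an additive constant. Hence $m\le4$.

In the cylindrical metric (\ref{static}) put $u_i=a_i'/a_i$. The Ricci
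eigenvalues are $-\sum(u_i'+u_i^2)$ along $\partial_x$ and
$-u_i'-u_i\sum u_j$ along $\partial_i$. Take $u_i=f_i/F$, where
$\sum f_i=F'$ and $\sum f_i^2=F'^2$. Then
\[
R^x{}_x=-\frac{F''}{F},\qquad R^i{}_i=-\frac{f_i'}{F},\qquad
T^x{}_x=0,\qquad T^i{}_i=\frac{F''-f_i'}{F}.
\]

For Case 3.5 choose
\[
F=x,\qquad f_j=\tfrac13+\tfrac23\cos(x+2\pi j/3),\qquad 0<x<\pi/3 .
\]
Then $T=\Ric$ has rank three. Its three components continue analytically
to $x>0$ and have different zeros there, so no ratio is constant. Both
algebras are finite-dimensional.

For Case 3.6 choose
\[
F=x+2\sinh x,\qquad (f_1,f_2,f_3)=(-1,\;1+e^x,\;1+e^{-x}),\qquad x>0 .
\]
Here $R_{tt}=0$, so $\psi\,\partial_t$ is an RC for every function
$\psi$. The non-zero eigenvalues of $T$ are
$(2\sinh x,\,-e^{-x},\,e^x)/F$. The logarithmic derivatives of $FT_{ii}$
are
\[
\coth x-\frac2F,\qquad -1+\frac{2(1+e^x)}F,\qquad 1+\frac{2(1+e^{-x})}F .
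\]
Up to $O(x)$ they equal $\frac1{3x}$, $\frac4{3x}-\frac13$ and
$\frac4{3x}+\frac13$. So no ratio is constant, and the MC algebra is
finite-dimensional.

\section{Conclusion}

For non-degenerate tensors the situation changes between four and five
isometries. With at most four KVs, every dimension from $k$ to ten
except nine occurs for the collineation algebra. With five or more,
proper MCs exist only for $(k,m)=(5,10)$, $(6,7)$ and $(6,10)$, and
proper RCs only for the last two. Altogether 47 pairs occur for MCs and
45 for RCs.

This also bears on the ``duality'' of the two tensors discussed in
Ref.~\cite{KQSZ}. All nine combinations considered there occur, so that
classification does not distinguish $T$ from $\Ric$. The count of proper
collineations does: with exactly five KVs a non-degenerate $T$ can have
ten collineations, whereas a non-degenerate $\Ric$ always has five.

The results are local, and the metrics of Section 3 are given by
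convergent series rather than in closed form. We have not determined
which triples of numbers of KVs, MCs and RCs occur in a single
spacetime.

\end{document}
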